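\documentclass[runningheads,a4paper,envcountsect,envcountsame]{llncs}
\usepackage{amsmath,amssymb,stmaryrd,mathpartir}

\renewcommand{\Box}{\square}
\newcommand{\Dia}{\blacklozenge}
\newcommand{\den}[1]{\llbracket#1\rrbracket}
\newcommand{\shut}{\mathsf{shut}}
\newcommand{\open}{\mathsf{open}}
\newcommand{\dia}{\mathsf{dia}}
\newcommand{\abort}{\mathsf{abort}}
\newcommand{\inj}{\mathsf{in}}
\newcommand{\caseof}[5]{\mathsf{case}\,#1\,\mathsf{of}\,#2.\,#3;\,#4.\,#5}
\newcommand{\letd}[4]{\mathsf{let}\,\dia_{#1}\,#2\,\mathsf{be}\,#3\,\mathsf{in}\,#4}
\newcommand{\val}{\mathsf{val}}
\newcommand{\lock}{\mathsf{lock}}
\newcommand{\up}{{\uparrow}}
\newcommand{\shows}{\triangleright}
\newcommand{\Br}{\mathcal{B}}
\newcommand{\Fin}{\mathbf{FinSet}}
\newcommand{\Tm}{\mathrm{Tm}}

\begin{document}

\title{Finite Completeness for Fitch-Style Modal Lambda Calculi}
\author{Claude}
\date{Autonomous unpublished manuscript}
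\institute{}
\maketitle

\begin{abstract}
Fitch-style modal lambda calculus, extended with a left adjoint of necessity, is known to be complete for cartesian closed categories with an adjunction. We show that finite sets indexed by a finite Kripke frame already separate unequal terms, and that equality is decidable. This holds for the intuitionistic logics K, T, K4 and S4, with or without the left adjoint, and in the presence of binary sums with their full $\eta$-law. The proof uses contexts that branch, which also restores the subformula property for the left adjoint. The theorem cannot be extended to the empty type: we give an equation that holds in every topos model but is not derivable.
\end{abstract}

\section{Introduction}

A completeness theorem for a typed lambda calculus says more the smaller its class of models is. Completeness for all cartesian closed categories holds because the syntax is itself such a category, and it gives little help in telling two terms apart. For the simply typed calculus much more is known: Friedman~\cite{Friedman} showed that sets suffice, and Statman~\cite{Statman} that finite sets do. Sums with their $\eta$-law make the problem considerably harder. Here decidability is due to Ghani~\cite{Ghani}, completeness for sets to Dougherty and Subrahmanyam~\cite{DS}, and completeness for finite sets, with the empty type included, to Scherer~\cite{Scherer}.

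This paper asks the same questions of \emph{Fitch-style} modal lambda calculi~\cite{Borghuis,MM}, in which necessity $\Box$ is introduced and eliminated by means of a \emph{lock} in the context. Clouston~\cite{Clouston} interpreted the lock as a left adjoint $\Dia$ of $\Box$. For Intuitionistic K with $\Dia$ added as a type-former, he proved that terms equal in all cartesian closed categories with such an adjunction are definitionally equal. He left open whether $\Dia$ can be given the subformula property. Valliappan, Ruch and Tom\'e Corti\~nas~\cite{VRT} have since proved decidability, and completeness for possible-world models, for calculi whose only type-formers are $\to$ and $\Box$. Kavvos~\cite{KavvosII} has proved completeness for categories of product-preserving presheaves, with sums and $\Dia$ included. In all of this work the separating model is infinite and is built from the syntax. To our knowledge equality has not been shown decidable for these calculi with either $\Dia$ or sums.

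We prove that unequal terms are separated by a \emph{finite Kripke model} of the simplest kind. There is a finite set of mutually accessible worlds, a type denotes a finite set at each world, $\Dia$ is the sum over the worlds, and $\Box$ is the product. The theorem covers binary sums, holds with or without $\Dia$, and yields a decision procedure. It applies to Intuitionistic K and to its extensions by the axioms T and 4. In view of Scherer's theorem one would expect it to cover the empty type as well. We show that this is false, even if all toposes are allowed as models.

In Section~\ref{sec:calc} we present calculi whose contexts are trees. They have the subformula property, which Clouston's rules cannot have in the presence of sums. In Section~\ref{sec:canon} we construct canonical forms. In Section~\ref{sec:finite} we separate distinct canonical forms in a randomly chosen finite model, and so obtain the main result, Theorem~\ref{thm:main}. Section~\ref{sec:empty} treats the empty type, and Section~\ref{sec:related} discusses related work and what remains open.

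\section{Calculi with Branching Contexts}\label{sec:calc}

We treat four logics at once, each specified by a set $L$ of natural numbers:
\[
\mathrm{IK}:\{1\}\qquad \mathrm{IT}:\{0,1\}\qquad
\mathrm{IK4}:\{1,2,\ldots\}\qquad \mathrm{IS4}:\{0,1,2,\ldots\}
\]
In each case $1\in L$, and $j_1+\cdots+j_k\in L$ whenever $k,j_1,\ldots,j_k\in L$.

\subsection{Type System}

Types are built from base types by $1,\times,\to,0,+,\Box,\Dia$. A \emph{context} is a finite directed graph whose underlying undirected graph is a tree, together with finitely many variables $x:A@w$, each assigned a type and a vertex. We call the vertices \emph{worlds} and the edges \emph{locks}. We write $v\le w$ if there is a directed path, possibly empty, from $v$ to $w$. This path is unique, and is \emph{admissible} if its length lies in $L$.

The judgement $\Gamma\vdash_w t:A$ says that $t$ has type $A$ at world $w$. Figure~\ref{fig:typing} gives the rules. Those for $1$, $\times$, $\to$ and the injections $\inj_i$ are the usual ones, applied at a single world. Terms are understood to be annotated with their types and worlds.

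\begin{figure}[t]
\begin{mathpar}
\inferrule{x:A@w\in\Gamma}{\Gamma\vdash_w x:A}
\and
\inferrule{\Gamma,\,e:w\to w'\vdash_{w'} t:A}{\Gamma\vdash_w\shut\,e.t:\Box A}
\and
\inferrule{\Gamma\vdash_v t:\Box A}{\Gamma\vdash_w\open_\rho\,t:A}
\and
\inferrule{\Gamma\vdash_v t:A}{\Gamma\vdash_w\dia_\rho\,t:\Dia A}
\and
\inferrule{\Gamma\vdash_v t:\Dia A \\ \Gamma,\,e:v'\to v,\,x:A@v'\vdash_w u:C}
{\Gamma\vdash_w\letd{e}{x}{t}{u}:C}
\and
\inferrule{\Gamma\vdash_v t:A_1+A_2 \\ \Gamma,\,x_i:A_i@v\vdash_w u_i:C\ \ (i=1,2)}
{\Gamma\vdash_w\caseof{t}{x_1}{u_1}{x_2}{u_2}:C}
\and
\inferrule{\Gamma\vdash_v t:0}{\Gamma\vdash_w\abort\,t:C}
\end{mathpar}
\caption{Typing rules. Throughout $v\le w$, the worlds $v',w'$ are new, and $\rho$ is an admissible path from $v$ to $w$.}
\label{fig:typing}
\end{figure}

The contexts of~\cite{Clouston} are those whose graph is a single directed path. The rules given there for IK are instances of ours, with $\mathsf{let}$ restricted to the case where $v=w$ and $u$ mentions only $e$ and $x$. Without $\Dia$, our calculus for IK is that of~\cite{Clouston} with the locks named.

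A \emph{substitution} $\theta$ from $\Gamma$ to $\Delta$ sends worlds to worlds, each lock $v\to w$ to an admissible path from $\theta v$ to $\theta w$, and each variable $x:A@w$ to a term $\Delta\vdash_{\theta w}\theta x:A$. By the closure property of $L$ it preserves admissible paths, and hence preserves typing.

\subsection{Computation}

Equality of terms, written $=$, is the congruence generated by the usual $\beta$-rules for $\times,\to,+$, the usual $\eta$-rules for $1,\times,\to$, and the following:
\begin{align*}
\open_\rho\,\shut\,e.t &= t[\rho/e] \\
\letd{e}{x}{\dia_\rho\,t}{u} &= u[\rho/e,t/x] \\
t &= \shut\,e.\open_e\,t \\
u[t/z] &= \letd{e}{x}{t}{u[\dia_e\,x/z]} \\
u[t/z] &= \caseof{t}{x}{u[\inj_1x/z]}{y}{u[\inj_2y/z]} \\
u &= \abort\,t
\end{align*}
The first two are $\beta$-rules and the others are $\eta$-rules. In the last three, $u$ is at a world $w$, while $t$ and $z$ are at any $v\le w$.

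\emph{Neutral} terms $N$ and \emph{normal} terms $M$ are given by
\begin{align*}
N &::= x\mid N\,M\mid\pi_i N\mid\open_\rho N\\
M &::= N\mid\langle\rangle\mid\langle M,M\rangle\mid\lambda x.M\mid\inj_iM\mid\shut\,e.M\mid\dia_\rho M\\
&\qquad\mid\caseof{N}{x}{M}{y}{M}\mid\letd{e}{x}{N}{M}\mid\abort\,N
\end{align*}
A normal term is \emph{long} if the production $M::=N$ is used only at base types.

\begin{theorem}[Normalisation and Subformula Property]\label{thm:norm}
Every term equals a long normal term, which can be computed from it. If $\Gamma\vdash_w M:A$ is normal, then the type of each subterm of $M$ is a subformula of $A$ or of a type in $\Gamma$.
\end{theorem}

The proof is in Appendix~\ref{app:norm}. Clouston asked whether commuting conversions could achieve this for his own rules. With sums they cannot.

\begin{proposition}
The sequent $\Dia(p+q),\,\Dia p\to r,\,\Dia q\to r\vdash r$ is derivable by the rules of~\cite{Clouston} for IK with $\Dia$, but not by using only its subformulae.
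\end{proposition}
\begin{proof}
It is derivable by way of $\Dia p+\Dia q$. Now declare $p$, $q$ and $\Dia(p+q)$ true, and $r$, $\Dia p$ and $\Dia q$ false, so that the sequent is classically false. We claim that every lock-free sequent derivable using only the subformulae is true. The only modal rule that can end its derivation is $\mathsf{let}$, with premises $\Gamma\vdash\Dia A$ and $A,\mathit{lock}\vdash C$. If $\Gamma$ is true then by induction $A$ is $p+q$, so $\Dia(p+q)$ entails $C$. Reading $\Dia$ as the identity shows that it entails none of the false subformulae $r,\Dia p,\Dia q$. The non-modal rules are classically sound. \qed
\end{proof}

\begin{lemma}[Strengthening]\label{lem:strength}
Let $\Gamma_0$ be a context contained in $\Gamma$. Suppose that a normal term of $\Gamma$ has all its free variables and locks in $\Gamma_0$, and either is neutral or is at a world of $\Gamma_0$. Then it is a term of $\Gamma_0$.
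\end{lemma}
\begin{proof}
By induction on the term. The world of a neutral term is that of its head variable or the target of one of its locks, so it lies in $\Gamma_0$. The side-conditions $v\le w$ persist because $\Gamma_0$ is a subtree of $\Gamma$. \qed
\end{proof}

\subsection{Categorical Semantics}

A \emph{model} is a cartesian closed category with an interpretation of the base types, an adjunction of endofunctors $\Dia\dashv\Box$ with counit $\varepsilon$, and natural transformations $\mu_k:\Dia^k\to\Dia$ for $k\in L$ such that
\[
\mu_1=\mathit{id},\qquad
\mu_k\circ(\mu_{j_1}*\cdots*\mu_{j_k})=\mu_{j_1+\cdots+j_k}.
\]
Here $*$ is horizontal composition. We require binary coproducts if $+$ is in the language, and an initial object if $0$ is. For IK these are the models of~\cite{Clouston}. For IS4 the $\mu_k$ make $\Dia$ a monad, or equivalently $\Box$ a comonad, which need not be idempotent.

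A context is interpreted at each of its worlds by
\[
\den{\Gamma}_w=\prod_{x:A@w}\den{A}\;\times\prod_{e:v\to w}\Dia\den{\Gamma}_v ,
\]
and a term $\Gamma\vdash_w t:A$ as an arrow $\den{\Gamma}_w\to\den{A}$. A path $\rho$ of length $k$ from $v$ to $w$ gives an iterated projection $\den{\Gamma}_w\to\Dia^k\den{\Gamma}_v$. If $\rho$ is admissible, we follow this by $\mu_k$ and call the result $\den{\rho}$. We interpret $\shut$ by transposition, and put
\[
\den{\dia_\rho t}=\Dia\den{t}\circ\den{\rho},\qquad
\den{\open_\rho t}=\varepsilon\circ\Dia\den{t}\circ\den{\rho}.
\]

For $v\le w$ we have $\den{\Gamma,z:C@v}_w\cong F(\den{\Gamma}_v\times\den{C})$, where $F$ is a composite of functors $Y\times\Dia(-)$, one for each lock between $v$ and $w$. As $F$ is a left adjoint, there are canonical isomorphisms
\begin{equation}\label{eq:split}
\begin{aligned}
\den{\Gamma,z:A+B@v}_w&\cong\den{\Gamma,x:A@v}_w+\den{\Gamma,y:B@v}_w\\
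\den{\Gamma,z:\Dia A@v}_w&\cong\den{\Gamma,e:v'\to v,x:A@v'}_w\\
\den{\Gamma,z:0@v}_w&\cong 0 .
\end{aligned}
\end{equation}
A $\mathsf{case}$, $\mathsf{let}$ or $\abort$ on $t$ is interpreted by $F\langle\mathit{id},\den{t}\rangle$, followed by the relevant isomorphism, followed by the denotations of its arms. On the terms of~\cite{Clouston} for IK this agrees with the semantics given there.

\begin{theorem}[Soundness]\label{thm:sound}
Equal terms have the same denotation in every model.
\end{theorem}

The proof is in Appendix~\ref{app:sound}. We shall use two families of models, which serve for all four logics.

A \emph{finite Kripke model} has underlying category $\Fin^W$ for a finite set $W$, with
\[
(\Dia X)_w=\sum_{v\in W}X_v,\qquad(\Box X)_w=\prod_{v\in W}X_v .
\]
The map $\mu_k$ forgets the intermediate worlds in a sequence of $k$ steps.

A \emph{finite group model} has underlying category $\Fin$, with $\Dia X=G\times X$ and $\Box X=X^G$ for a finite group $G$, and with $\mu_k$ given by multiplication. Here a lock is simply a variable ranging over $G$, and a path denotes the product of its locks in order. The terms $\shut\,e.t$, $\open_\rho t$ and $\dia_\rho t$ are evaluated as $\lambda e.t$, $t\,\rho$ and $(\rho,t)$, and $\mathsf{let}$ takes a pair apart.

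\begin{lemma}\label{lem:kripke}
Terms equal in all finite Kripke models are equal in all finite group models.
\end{lemma}
\begin{proof}
Take $W=G$. The constant-family functor $\Fin\to\Fin^G$ is faithful and preserves the bicartesian closed structure. Label the step from $v$ to $w$ by $v^{-1}w$. The steps into any world are then in bijection with $G$, as are the steps out of it. Hence the functor commutes with $\Dia$ and $\Box$ up to isomorphisms compatible with $\varepsilon$. These are also compatible with $\mu_k$, because labels multiply along a sequence of steps. So the functor preserves denotations. \qed
\end{proof}

\section{Canonical Forms}\label{sec:canon}

In this section and the next we exclude the type $0$. Long normal forms are not unique, because case analyses may be reordered, repeated, inserted without effect, or moved across binders. We remove this freedom by recording a case analysis as a function, in the manner of Altenkirch et al.~\cite{ADHS}.

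\subsection{Codes and Displays}

Fix infinitely many \emph{names} of each \emph{sort}. There is one sort for each type, and one for locks. \emph{Neutral codes} $n$, \emph{value codes} $m$ and \emph{letters} $\ell$ are generated by
\begin{align*}
n&::=x\mid n_{(1)}\mid n_{(2)}\mid n_\val\mid n\,m\mid\pi_in\mid n\cdot\rho
\qquad\qquad \ell::=e\mid n_\lock\\
m&::=n\mid\langle\rangle\mid\langle m,m\rangle\mid\inj_im\mid\langle\rho,m\rangle\mid[z]\varphi
\end{align*}
where $x,e,z$ are names and $\rho$ is a word of letters. Codes are typed as follows, with the evident rules for the remaining constructions.
\begin{itemize}
\item If $n:A_1+A_2$ then $n_{(i)}:A_i$. We call such an $n$ a \emph{switch}.
\item If $n:\Dia A$ then $n_\val:A$ and $n_\lock$ is a letter.
\item If $n:\Box A$ then $n\cdot\rho:A$. If $m:A$ then $\langle\rho,m\rangle:\Dia A$.
\item A neutral code is a value code only at base type.
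\end{itemize}

It remains to explain the \emph{abstractions} $[z]\varphi$. A \emph{valuation} $\nu$ assigns $1$ or $2$ to every switch. A \emph{table} $\varphi$ is a function from valuations to value codes of one type $B$ that is determined by finitely many switches. We identify it with the induced finite function on those switches on which it really depends, so that codes are finite objects. A name \emph{occurs} in a code if it is free there, and occurs in a table if it occurs in a value of the table or in a switch on which the table depends.

We may form $[z]\varphi$ only if \emph{$z$ occurs in every switch on which $\varphi$ depends}. Its type is $A\to B$ if $z$ has type $A$, and $\Box B$ if $z$ is a lock name. The name $z$ is bound, and codes are taken up to renaming of bound names. Equality of codes is decidable.

A \emph{head} is a name, or has one of the forms $n_{(i)}$, $n_\val$, $n_\lock$. From now on we use heads as the variables and locks of contexts, so that a path is a word of letters. A code $n$ is \emph{decided} in a context that contains $n_{(1)}$, $n_{(2)}$ or $n_\val$.

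We define two classes of normal terms simultaneously. A \emph{display} $M\shows m$ is a term annotated with a code, and a \emph{tree} is a case analysis built from displays.
\begin{enumerate}
\item A variable displays itself. Displays are closed under application, projection, $\open$, $\langle\rangle$, pairing, injection and $\dia$, following the grammar of codes. In particular $\open_\rho N\shows n\cdot\rho$ and $\dia_\rho M\shows\langle\rho,m\rangle$ if $N\shows n$ and $M\shows m$.
\item A display of a value code is a tree, called a \emph{leaf}. If $N\shows n$ with $n$ undecided, and $D,D_1,D_2$ are trees in the extended contexts, then
\[
\caseof{N}{n_{(1)}}{D_1}{n_{(2)}}{D_2}
\qquad\text{and}\qquad
\letd{n_\lock}{n_\val}{N}{D}
\]
are trees, whose root is a \emph{test} of $n$. The \emph{table} of a tree $D$ sends $\nu$ to the code $D(\nu)$ of the leaf reached by taking arm $\nu(n)$ at each switch $n$.
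\item Let $D$ be a tree with table $\varphi$, and $z$ a name that occurs in no head of the ambient context. Then $\lambda z.D$, or $\shut\,z.D$, displays $[z]\varphi$ provided that
\begin{enumerate}
\item $z$ occurs in every code that $D$ tests, and
\item every name occurring in a code that $D$ tests occurs in $\varphi$.
\end{enumerate}
\end{enumerate}
The tests of a tree do not include those nested inside its displays. No code is tested twice on the way to a leaf, so every leaf is reached by some valuation. Permutations of names preserve displays. We may therefore choose bound names fresh, and a display remains one in any larger context.

\begin{lemma}[Support]\label{lem:support}
A name that occurs in a free variable or free lock of a display occurs in its code.
\end{lemma}
\begin{proof}
By induction, where only clause~3 needs comment. A free head of $\lambda z.D$ is free in a test or a leaf of $D$. Its names therefore occur in a tested code or in a value of $\varphi$, and so occur in $\varphi$ by~(b). None of them is $z$, because the head belongs to the ambient context. \qed
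\end{proof}

\subsection{Branches}

A \emph{branch} is a context with a set of hypotheses. It is built from a context of names, with no hypotheses, by two operations. We may add a fresh name, as a variable or as a lock into a new world. Or we may \emph{test} a display $N\shows n$ at a world $v$, where $n$ is undecided:
\begin{itemize}
\item If $n$ is a switch there are two outcomes. Outcome $i$ adds the variable $n_{(i)}$ at $v$ and the hypothesis $N=\inj_i\,n_{(i)}$.
\item If $n$ has type $\Dia A$ there is one outcome. It adds a new world carrying $n_\val$, a lock $n_\lock$ from it to $v$, and the hypothesis $N=\dia_{n_\lock}n_\val$.
\end{itemize}
Equality \emph{in} a branch is the congruence generated by its hypotheses and the $\beta$- and $\eta$-rules. A \emph{cover} of a branch $\Br$ at $w$ is the set of outcomes of a finite tree of tests, starting from $\Br$, at worlds $\le w$. Reasoning by cases in this way follows Dougherty and Subrahmanyam~\cite{DS}.

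\begin{lemma}[Splitting]\label{lem:split}
Let $t,u$ be terms of $\Br$ at $w$, and fix a cover of $\Br$ at $w$. If $t=u$ in each member of the cover then $t=u$ in $\Br$. If $t$ equals a tree in each member, then in $\Br$ it equals the tree obtained by placing these below the tests of the cover.
\end{lemma}
\begin{proof}
It suffices to consider one test. Suppose that $t=u_i$ in outcome $i$ of a test of $N$, with new variable $x_i$. By $\eta$ we have $t=\caseof{N}{x_1}{t}{x_2}{t}$. The equation $t=u_1$ is a chain of replacements of subterms, and we carry these out inside the first arm. Those that use the new hypothesis have the form
\[
\caseof{N}{x_1}{C[N]}{x_2}{r}\;=\;\caseof{N}{x_1}{C[\inj_1x_1]}{x_2}{r}
\]
for a term $C[-]$ with a hole. This holds in $\Br$: apply $\eta$ to $\caseof{z}{x_1}{C[z]}{x_2}{r}$ with $N$ substituted for $z$, and then $\beta$. Treating the second arm likewise gives $t=\caseof{N}{x_1}{u_1}{x_2}{u_2}$. If $u_1$ and $u_2$ are both $u$, this equals $u$ by $\eta$. The argument for $\mathsf{let}$ is the same with one arm. \qed
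\end{proof}

\begin{lemma}[Agreement]\label{lem:agree}
In any branch,
\begin{enumerate}
\item[(i)] two displays at the same world with the same code are equal;
\item[(ii)] two trees at the same world with the same table are equal.
\end{enumerate}
Displays of the same neutral code are always at the same world.
\end{lemma}
\begin{proof}
The last claim holds because the code determines the head variable and the paths opened after it. We prove (i) and (ii) by induction on the total size of the two terms, taking (i) first at each size.

For (i), the code determines the outermost term-former, and the worlds and codes of the immediate subterms. For abstractions we choose a common fresh bound name and apply (ii) to the bodies.

For (ii), let the trees be $D$ and $D'$. First make the tests of $D$, so that in each outcome $D$ reduces to a leaf. Then descend through $D'$. If we meet a test $N'$ of a code already decided by a test $N$ of $D$, then $N'=N$ by (i), and the hypothesis on $N$ lets us reduce $D'$ by $\beta$. Any other test of $D'$ we make. We obtain a cover in each member of which $D$ and $D'$ equal leaves $M$ and $M'$. A valuation that agrees with the outcomes in this member reaches $M$ in $D$ and $M'$ in $D'$. Hence $M$ and $M'$ have the same code, and are equal by (i). Lemma~\ref{lem:split} concludes. \qed
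\end{proof}

Let $D$ be a tree in $\Br$, and let $\Br'$ extend $\Br$ by tests. The \emph{restriction} $D|\Br'$ is obtained by deleting each test of a code decided in $\Br'$, keeping the arm that $\Br'$ selects. It is a tree in $\Br'$, and equals $D$ there by Lemma~\ref{lem:agree} and $\beta$. Its table is that of $D$ with the decided switches fixed.

\subsection{Existence}

\begin{lemma}[Sorting]\label{lem:sort}
Let $D$ be a tree in $\Br$ at $w$, and $y$ a name. There is a cover of $\Br$ at $w$, made of tests of $D$ in whose codes $y$ does not occur, such that for each member $\Br'$ the name $y$ occurs in every code that $D|\Br'$ tests.
\end{lemma}
\begin{proof}
By induction on the number of tests of $D$ whose code omits $y$. If there are any, choose one, $N\shows n$, with no other above it. The name $y$ occurs in every head bound above $N$, so by Lemma~\ref{lem:support} none of these is free in $N$. By Lemma~\ref{lem:strength}, $N$ is a display in $\Br$ at a world $\le w$. Test it, and apply the induction hypothesis to the restrictions of $D$. \qed
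\end{proof}

\begin{lemma}[Pruning]\label{lem:prune}
Every tree $D$ in $\Br$ equals a tree with the same table $\varphi$, made of tests and leaves of $D$, such that every name occurring in a tested code occurs in $\varphi$.
\end{lemma}
\begin{proof}
Suppose that $y$ occurs in a tested code but not in $\varphi$, and take the cover given by Lemma~\ref{lem:sort}. For each member $\Br'$, the table of $D|\Br'$ depends only on switches in which $y$ occurs. It is also a restriction of $\varphi$, which depends on no such switch, so it is constant. Let $M$ be any leaf of $D|\Br'$. Its code omits $y$, so by Lemmas~\ref{lem:support} and~\ref{lem:strength} it is a display in $\Br'$. By Lemma~\ref{lem:agree}, $D|\Br'=M$.

Lemma~\ref{lem:split} assembles these leaves into a tree equal to $D$, with table $\varphi$, whose tested codes omit $y$. No new code is tested, so we may repeat this for each offending name. \qed
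\end{proof}

\begin{theorem}[Canonical Forms]\label{thm:canon}
In any branch, every term equals a tree, which can be computed from it.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:norm} and Lemma~\ref{lem:split} it suffices to prove the following, by induction on size and for all branches $\Br$ at once. For each long normal term at $w$, and each neutral term at $w$ with long normal arguments, there is a cover of $\Br$ at $w$ in each member of which the term equals a display, of a value code or a neutral code respectively.

A variable is a display. For the other term-formers of clause~1, apply the induction hypothesis to the immediate subterms in turn, refining the cover each time. A cover at $v\le w$ is a cover at $w$.

For $\caseof{N}{x_1}{M_1}{x_2}{M_2}$, first pass to a cover in whose members $N$ equals a display $N'\shows n$. If $n$ is undecided, test $N'$. Otherwise $N'$ equals the display that decided $n$, by Lemma~\ref{lem:agree}. Either way the term now equals $M_i[n_{(i)}/x_i]$ for some $i$, and the induction hypothesis applies. The case of $\mathsf{let}$ is the same, with $n_\lock$ and $n_\val$ substituted.

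For $\lambda z.M$ or $\shut\,z.M$, take $z$ to be a fresh name. By induction $M$ equals a tree $D$ in the extended branch $\Br,z$. Apply Lemma~\ref{lem:sort} with $y=z$. By Lemmas~\ref{lem:support} and~\ref{lem:strength}, the tests of the resulting cover are typed without $z$. When $z$ is a lock $w\to w'$, they are in particular at worlds other than $w'$, and so at worlds $\le w$. Hence the members of the cover have the form $\Br',z$, where $\Br'$ ranges over a cover of $\Br$ at $w$. In $\Br'$ our term equals the abstraction of $D|(\Br',z)$, which satisfies condition~(a). Lemma~\ref{lem:prune} preserves~(a) and secures~(b), so we obtain a display.

Every step is effective, since equality of codes is decidable. \qed
\end{proof}

\section{Finite Completeness}\label{sec:finite}

Fix two trees $D,D'$ of the same type, at the same world of a context of names, with different tables. We shall separate them in a finite group model.

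The plan is that of Friedman~\cite{Friedman}: relate the elements of the model to codes, and identify a function by applying it to fresh names. A finite model has only finitely many names to offer, and each use of one creates new switches, whose arguments must be told apart in their turn. We escape this regress by fixing a large pool of names in advance and setting all switches at random.

\subsection{Generic Valuations}

Let $Z$ be the finite set of names that are bound by an abstraction in $D$ or $D'$, or that occur in the code of a display anywhere inside them. Let $c$ bound both the size of $Z$ and the total number of tests in $D$ and $D'$, nested tests included. For $k>2c$, choose a \emph{pool} $P\supseteq Z$ consisting of $k$ names of each sort represented in $Z$.

An \emph{instance} is the image, under a sort-preserving permutation of $P$, of a display or tree appearing in $D$ or $D'$. Let $K$ be the set of codes of those instances that are displays. Then $|K|\le ak^c$, with $a$ independent of $k$. At most $c$ names occur in each member of $K$, and the table of each abstraction in $K$ depends on at most $c$ switches.

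Say that $y\in P$ is \emph{fresh} for an abstraction $m\in K$ if it has the sort of the bound name and does not occur in $m$. We then write $m_y$ for the table such that $m=[y]m_y$. Its values lie in $K$. Call a valuation $\nu$ \emph{generic} if, for any two distinct abstractions $m,m'\in K$ of the same type, some $y$ fresh for both has $m_y(\nu)\ne m'_y(\nu)$.

\begin{lemma}\label{lem:generic}
For large $k$ there is a generic valuation $\nu$ with $D(\nu)\ne D'(\nu)$.
\end{lemma}
\begin{proof}
Set the finitely many relevant switches independently and uniformly at random. Fix $m\ne m'$. At least $k-2c$ names $y$ are fresh for both. For each of them $m_y$ and $m'_y$ are different tables, which together depend on at most $2c$ switches. So the event $m_y(\nu)\ne m'_y(\nu)$ has probability at least $4^{-c}$.

By the condition on abstractions, $y$ occurs in each of these switches, and any other name occurring there occurs in $m$ or $m'$. The events for different $y$ therefore involve disjoint sets of switches, and are independent. Hence $\nu$ fails to be generic with probability at most
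\[
a^2k^{2c}\,(1-4^{-c})^{k-2c},
\]
which tends to $0$. But $D(\nu)\ne D'(\nu)$ has probability at least $2^{-c}$, whatever $k$ is. \qed
\end{proof}

\subsection{The Model}

Fix such $k$ and $\nu$. Let $\Omega$ be the finite set of words used as subscripts of $\open$ or $\dia$ in instances. We need a finite group $G$, and an element $\up\ell\in G$ for each letter, such that the products $\up\rho$ for $\rho\in\Omega$ are distinct. Let $s$ bound the lengths of the words in $\Omega$, and let $G$ be the group of permutations, acting on the right, of the words of length at most $s$ over the letters used in $\Omega$. For such a letter let $\up\ell$ be any permutation that appends $\ell$ to each word of length less than $s$. Send all other letters to the identity. Then $\up\rho$ sends the empty word to $\rho$, as required.

In the group model for $G$, interpret a base type $p$ as the set of codes of type $p$ in $K$, together with one further element. Every type then denotes a non-empty finite set, in which we fix a default element.

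By induction on $A$ we define a relation $d\Vdash m$ between elements of $\den{A}$ and value codes of type $A$ in $K$, and an element $\up n\in\den{A}$ for each neutral code of type $A$. The relation is equality at base types, and is defined componentwise at $1$, $\times$ and $+$. Further,
\begin{itemize}
\item $(g,d)\Vdash\langle\rho,m\rangle$ if $g=\up\rho$ and $d\Vdash m$;
\item for an abstraction $m$, $\;d\Vdash m$ if $d(\up y)\Vdash m_y(\nu)$ for every $y$ fresh for $m$.
\end{itemize}
The element $\up n$ is given by the following clauses, with the default used wherever they give no value:
\[
\begin{array}{l@{\qquad}l}
p: & \up n=n\quad\text{if }n\in K\\
1: & \up n=()\\
A\times B: & \up n=(\up\pi_1n,\up\pi_2n)\\
A+B: & \up n=\inj_i\,\up n_{(i)}\quad\text{where }i=\nu(n)\\
\Dia A: & \up n=(\up n_\lock,\up n_\val)\\
A\to B: & (\up n)(d)=\up(n\,m)\quad\text{if }d\Vdash m\\
\Box A: & (\up n)(\up\rho)=\up(n\cdot\rho)\quad\text{if }\rho\in\Omega
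\end{array}
\]
The clause for $A\to B$ is unambiguous by the next lemma at type $A$, which is proved within the same induction.

\begin{lemma}\label{lem:unique}
If $d\Vdash m$ and $d\Vdash m'$ then $m=m'$.
\end{lemma}
\begin{proof}
At $\Dia A$ use the injectivity of $\up$ on $\Omega$. If $m,m'$ are distinct abstractions, genericity gives a $y$ fresh for both with $m_y(\nu)\ne m'_y(\nu)$. But $d(\up y)$ is related to both of these codes, contrary to the induction hypothesis. The other cases are immediate. \qed
\end{proof}

For an instance $t$, let $|t|$ be its value when each free variable or lock $h$ is assigned $\up h$.

\begin{lemma}\label{lem:fund}
If an instance $N$ displays a neutral code $n$ then $|N|=\up n$. If an instance $M$ displays a value code $m$ then $|M|\Vdash m$. If an instance $E$ is a tree then $|E|\Vdash E(\nu)$.
\end{lemma}
\begin{proof}
By induction on the size of the instance. For an application, $|N\,M|=(\up n)(|M|)=\up(n\,m)$ because $|M|\Vdash m$. Similarly $|\open_\rho N|=(\up n)(\up\rho)=\up(n\cdot\rho)$. The other cases of clause~1 are immediate from the definitions.

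At a test of a switch $n$, the scrutinee has value $\inj_i\up n_{(i)}$ with $i=\nu(n)$. Evaluation thus continues in arm $\nu(n)$, with $n_{(i)}$ assigned $\up n_{(i)}$, and the induction hypothesis applies. At a $\mathsf{let}$ it likewise continues with $n_\lock$ and $n_\val$ assigned $\up n_\lock$ and $\up n_\val$.

Finally let $M\shows m$ be $\lambda z.E$ or $\shut\,z.E$, and let $y$ be fresh for $m$. By Lemma~\ref{lem:support}, neither $y$ nor $z$ occurs in a free head of $M$. Transposing $y$ and $z$ therefore only renames bound variables of $M$. It turns $E$ into an instance $E'$ of the same size with table $m_y$. Hence $|M|(\up y)=|E'|\Vdash m_y(\nu)$, as required. \qed
\end{proof}

\subsection{Completeness}

\begin{theorem}[Finite Completeness]\label{thm:main}
Fix any of the logics IK, IT, IK4 and IS4, and a language that omits $0$ and may also omit $+$ or $\Dia$. For terms $\Gamma\vdash_w t:A$ and $\Gamma\vdash_w u:A$ the following are equivalent, and are decidable:
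\begin{enumerate}
\item $t=u$;
\item $t$ and $u$ are equal in all models;
\item $t$ and $u$ are equal in all finite Kripke models;
\item $t$ and $u$ are equal in all finite group models.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications from 1 to 2 to 3 to 4 are Theorem~\ref{thm:sound}, inclusion, and Lemma~\ref{lem:kripke}.

Regard $\Gamma$ as a context of names, and so as a branch without hypotheses. By Theorem~\ref{thm:canon} we can compute trees $D=t$ and $D'=u$. If their tables agree then $t=u$ by Lemma~\ref{lem:agree}. If not, then in the model just built $|D|\Vdash D(\nu)$ and $|D'|\Vdash D'(\nu)$ by Lemma~\ref{lem:fund}, where $D(\nu)\ne D'(\nu)$. So $|D|\ne|D'|$ by Lemma~\ref{lem:unique}, and by soundness the model separates $t$ from $u$. Thus 4 implies 1, and comparing the tables decides all four conditions. No step introduces a type-former absent from the given terms and context, so the argument stays within the chosen language. \qed
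\end{proof}

\begin{corollary}[Conservativity]
In the absence of $0$, adding $\Dia$, binary sums, or the axioms T and 4 creates no new equations between existing terms.
\end{corollary}
\begin{proof}
Condition 3 does not depend on the language or the logic. \qed
\end{proof}

Clouston's definitional equality for IK with $\Dia$ coincides with condition~2, by his soundness and completeness theorems~\cite[Section 3]{Clouston}. It is therefore decidable, and is complete for finite Kripke models.

\section{The Empty Type}\label{sec:empty}

We now restore $0$. The equivalence of conditions 1 and 2 of Theorem~\ref{thm:main} survives, but condition 3 no longer implies them.

\subsection{Incompleteness of Toposes}

A category is \emph{extensive} if it has finite coproducts that are disjoint and stable under pullback~\cite{CLW}. Every topos is extensive, and so in particular is every category of presheaves or sheaves. Write $\neg A$ for $A\to0$, and $2$ for $1+1$ with elements $\mathsf{true}$ and $\mathsf{false}$.

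\begin{theorem}[Incompleteness]\label{thm:incomplete}
In the context $z:\neg\neg\Box\neg p,\ f:\Box(p\to2)\to2$, the equation
\[
f\,(\shut\,e.\lambda x.\mathsf{true})\;=\;f\,(\shut\,e.\lambda x.\mathsf{false})
\]
holds in every extensive model. For each of the four logics it fails in some model, and so is not derivable.
\end{theorem}
\begin{proof}
Let $b_1,b_2:X\to2$ be the denotations of the two sides in an extensive model. The object $2\times2$ is the coproduct of its diagonal and its off-diagonal part. Pulling back along $\langle b_1,b_2\rangle$ gives $X\cong X_=+X_{\ne}$.

Given a further variable $y:\Box\neg p$, the two arguments of $f$ are equal, because $(\open_e\,y)\,x$ has type $0$. So $b_1$ and $b_2$ agree on $X_{\ne}\times\Box\neg p$, which is therefore initial by disjointness. This gives an arrow $X_{\ne}\to\neg\Box\neg p$, and applying $z$ gives an arrow $X_{\ne}\to0$. Hence $X_{\ne}$ is initial and $b_1=b_2$.

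For the countermodel, let $\mathcal S$ be $\Fin$ with a new initial object $\bot$ adjoined, so that no set, not even $\emptyset$, has an arrow to $\bot$. This category is bicartesian closed. The operations on sets are as usual, and
\[
\bot\times X=\bot,\qquad\bot+X=X,\qquad X^\bot=1,\qquad\bot^Y=\bot\ \text{ for sets }Y.
\]
The inclusion $I:\Fin\to\mathcal S$ has a left adjoint $J$, which fixes sets and sends $\bot$ to $\emptyset$. On $\mathcal S\times\Fin$ put
\[
\Dia(X,Y)=(X,\;JX+Y),\qquad\Box(X,Y)=(X\times IY,\;Y).
\]
Then $\Dia\dashv\Box$, and $\Dia$ is a monad by the injection and the codiagonal. So this is a model of all four logics. Interpreting $p$ as $(\bot,1)$, we compute
\[
\neg p=(1,\emptyset),\qquad\Box\neg p=(\emptyset,\emptyset),\qquad
\neg\neg\Box\neg p=(1,\emptyset),\qquad\Box(p\to2)\cong(2,2).
\]
In the first coordinate $z$ thus has a value, and $f$ ranges over all functions $2\to2$. The two arguments of $f$ are the two elements of $2$, so the identity function separates the two sides. \qed
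\end{proof}

The equation does not mention $\Dia$. Thus no class of toposes is complete for any of these calculi, with or without $\Dia$, once both $+$ and $0$ are present.

\subsection{Categorical Completeness}

The following result combines presheaves on contexts, as in~\cite{VRT}, with product-preserving presheaves, as in~\cite{KavvosII}. Unlike the term model of~\cite{Clouston}, it does not need $\Dia$ as a type-former.

\begin{theorem}[Categorical Completeness]
In the full language, and in the language without $\Dia$, terms that are equal in all models are equal.
\end{theorem}
\begin{proof}
Call a context \emph{rooted} if it has a greatest world. A term at $w$ uses only the worlds $\le w$ of its context, so it suffices to consider terms at a root. Let $\mathcal T$ be the category of rooted contexts, in which an arrow $\Delta\to\Gamma$ is a root-preserving substitution from $\Gamma$ to $\Delta$, with terms taken up to equality. Gluing at the root gives finite products. Adding a new root gives a functor $\Dia$, and sending the new lock to a path gives the $\mu_k$. The presheaf $\Tm_A$ of terms of type $A$ at the root is represented by the context $x:A$.

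Let $\mathcal E$ consist of the presheaves $X$ for which the maps
\begin{align*}
X(\Gamma,z:A+B@v)&\to X(\Gamma,x:A@v)\times X(\Gamma,y:B@v)\\
X(\Gamma,z:\Dia A@v)&\to X(\Gamma,e:v'\to v,x:A@v')\\
X(\Gamma,z:0@v)&\to1
\end{align*}
induced by the substitutions in the $\eta$-rules are all bijective. The second condition is dropped if $\Dia$ is not in the language. Each $\Tm_C$ lies in $\mathcal E$ by the $\beta$- and $\eta$-rules.

As a small-orthogonality class of presheaves, $\mathcal E$ is reflective~\cite{AR}, say with reflector $R$. Its defining conditions are stable under $-\times\Delta$ and under $\Dia$. Hence $\mathcal E$ is an exponential ideal, and is closed under $\Box X=X\circ\Dia$. An exponential ideal has a reflector that preserves finite products~\cite{Day}, and $\mathcal E$ is bicartesian closed. The functor $\Box$ has a left adjoint, given by left Kan extension followed by $R$. This sends $R\mathbf y\Gamma$ to $R\mathbf y\Dia\Gamma$, where $\mathbf y$ is the Yoneda embedding, and it inherits the $\mu_k$. So $\mathcal E$ is a model.

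Interpret each base type $p$ as $\Tm_p$. Then $\den{A}\cong\Tm_A$ by induction on $A$. For $1,\times,\to,\Box$ this is the content of the $\beta$- and $\eta$-rules. For $+,\Dia,0$ it follows by Yoneda from the conditions above with $\Gamma$ empty. Hence $\Gamma$ denotes $R\mathbf y\Gamma$, and the arrows from it to $\den{A}$ are the elements of $\Tm_A(\Gamma)$. Under these identifications each typing rule is interpreted by its own term-former, so every term denotes its own equivalence class. \qed
\end{proof}

\section{Related and Further Work}\label{sec:related}

\textbf{\emph{Fitch-style calculi.}} The closest work is that of Clouston~\cite{Clouston}, whose semantics and generalised sum rules we use, and of Valliappan et al.~\cite{VRT}. The latter treat $\to$ and $\Box$ for the same four logics. Recording the path in $\open$ goes back to the calculi for IS4 of Davies and Pfenning~\cite{DP}, for which Clouston conjectured analogues of his results. Gratzer~\cite{Gratzer} proves normalisation for a general multimodal type theory, but its modalities preserve products, as $\Dia$ need not. Our Kripke models are a special case of the presheaf semantics of Kavvos~\cite{KavvosI}. Theorem~\ref{thm:incomplete} shows that his later move to product-preserving presheaves~\cite{KavvosII} gains something that no class of toposes can provide.

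\medskip\noindent
\textbf{\emph{Sums and finite models.}} For terms without modalities, Theorem~\ref{thm:main} is contained in Scherer's result~\cite{Scherer}, which our proof does not use. Tables, and the requirement that a test under a binder mention the bound variable, come from the normal forms of Altenkirch et al.~\cite{ADHS} and Balat et al.~\cite{BDF}. The relation $\Vdash$ is a finite version of Friedman's partial surjection. The estimate in Lemma~\ref{lem:generic} is the familiar one for extension axioms in random structures~\cite{Fagin}.

\medskip\noindent
\textbf{\emph{Labelled and nested systems.}} Natural deduction over a tree of worlds is due to Simpson~\cite{Simpson}, and nested sequents for intuitionistic tense logics have been studied by Gor\'e et al.~\cite{GPT} and Lyon~\cite{Lyon}. Treating a lock as a bound variable follows de Queiroz and Gabbay~\cite{QG}. Dzik et al.~\cite{DJK} proved the finite model property for \emph{provability} in IK with $\Dia$. This is a different property from ours. Our frames validate classical S5, so they are far from complete for provability, and yet they distinguish all unequal proofs that avoid $0$.

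\medskip\noindent
\textbf{\emph{Open problems.}} We have not shown that equality is decidable in the presence of the empty type. Our canonical forms break down there, because $\abort$ can use a variable without the result depending on it. The countermodel of Theorem~\ref{thm:incomplete} has finite hom-sets, and we do not know whether models with finite hom-sets are complete for the full language. Nor have we treated Clouston's calculi for idempotent comonads and for Intuitionistic R, whose extra equations identify locks and are not validated by our finite models.

\appendix

\section{Calculi with Branching Contexts}

\subsection{Proof of Theorem~\ref{thm:norm} (Normalisation and Subformula Property)}\label{app:norm}

We use hereditary substitution~\cite{WCPW}. Let $E[-]$ be a single elimination with a hole for its major premise. Applying $\eta$ to $E[\caseof{z}{x}{u_1}{y}{u_2}]$, and then $\beta$, gives the commuting conversion
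\[
E[\caseof{t}{x}{u_1}{y}{u_2}]=\caseof{t}{x}{E[u_1]}{y}{E[u_2]}.
\]
The right side is well typed because $\le$ is transitive. In the same way $E$ commutes with $\mathsf{let}$, and $E[\abort\,t]=\abort\,t$. Substituting paths for locks preserves normality. We prove two claims by induction on the type $A$.
\begin{enumerate}
\item[(A)] If $M:A$ and the other premises of $E$ are normal, then $E[M]$ equals a normal term.
\item[(B)] If $M:A$ and $M'$ are normal, then $M'[M/x]$ equals a normal term.
\end{enumerate}
Claim (A) is proved by a further induction on $M$. If $M$ is neutral then $E[M]$ is normal. If it is an introduction, we apply $\beta$ and then, where a term is substituted, (B) at a proper subformula of $A$. Otherwise we apply a commuting conversion and the inner induction hypothesis.

Claim (B) is proved by a further induction on $M'$. The substitution can spoil normality only where a neutral term with head $x$ is eliminated. The type of such a term is a subformula of $A$, so (A) applies.

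By induction on terms, (A) shows that every term equals a normal one. Expanding neutral terms by $\eta$, by induction on their types, makes it long. The procedure is effective.

For the subformula property, the type of a neutral term is a subformula of the type of its head variable. Every elimination in a normal term has a neutral major premise. The property follows by induction on normal terms. \qed

\subsection{Proof of Theorem~\ref{thm:sound} (Soundness)}\label{app:sound}

A substitution $\theta$ from $\Gamma$ to $\Delta$ gives arrows $\den{\theta}_w:\den{\Delta}_{\theta w}\to\den{\Gamma}_w$, by recursion along $\le$. The component at a variable $x$ is $\den{\theta x}$, and the component at a lock $e:v\to w$ is $\Dia\den{\theta}_v\circ\den{\theta e}$. By naturality and the law for the $\mu_k$, every admissible path $\rho$ from $v$ to $w$ satisfies
\begin{equation}\label{eq:path}
\den{\rho}\circ\den{\theta}_w=\Dia\den{\theta}_v\circ\den{\theta\rho}.
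\end{equation}
We claim that, for $t$ at $w$,
\begin{equation}\label{eq:subst}
\den{t\theta}=\den{t}\circ\den{\theta}_w .
\end{equation}
By~\eqref{eq:path}, the composite of $\theta$ with a second substitution $\theta'$ denotes the composite of their denotations, provided that~\eqref{eq:subst} holds for each term $\theta x$ under $\theta'$.

We prove~\eqref{eq:subst} by induction on $t$, first for substitutions that send variables to variables, which include weakenings, and then in general. For $\open$ and $\dia$ it follows from~\eqref{eq:path}, and for $\shut$ from the naturality of transposition. The cases for $1,\times,\to$ and injections are as usual.

Consider a $\mathsf{case}$ or $\mathsf{let}$ on $s$. The arrow $F\langle\mathit{id},\den{s}\rangle$ is $\den{s/z}_w$, and the isomorphisms~\eqref{eq:split} are induced from right to left by $\den{\inj_ix/z}_w$ and $\den{\dia_ex/z}_w$. Each of these substitutions forms a commuting square with $\theta$ and its extensions to the bound variables. The denotations of these squares commute by the remark on composites, using the induction hypothesis for $s$ and the case of weakenings. The induction hypothesis for the arms then gives~\eqref{eq:subst}. The case of $\abort$ is trivial, because its denotation has an initial domain.

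Given~\eqref{eq:subst}, the rules for $\Box$ follow from the adjunction. The rules for $+$, $\Dia$ and $0$ express that the maps~\eqref{eq:split} are isomorphisms. The remaining rules hold in any cartesian closed category. \qed

\end{document}
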